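\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Kinetic flocking by time stepping]
{Weak solutions to kinetic flocking models\\ by time stepping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained construction of global weak solutions to the
kinetic Cucker--Smale equation with strong local alignment, whose existence is
due to Karper, Mellet and Trivisa. The approximate solutions are given by a
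recursion with one parameter. The mean velocity is not regularized, no fixed
point theorem is used, and only one limit is taken. The construction includes
noise, self-propulsion and friction, and needs only finite mass and energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A large flock can be described by the density $f(t,x,v)\ge0$ of its members in
position and velocity. This paper concerns the equation
\begin{equation}\label{eq:main}
\begin{split}
 f_t+v\cdot\nabla_xf-\Div_v(f\nabla_x\Phi)&+\Div_v(fL[f])+\beta\Div_v(f(u-v))\\
 &=\sigma\Delta_vf-\Div_v\big((a-b|v|^2)vf\big)
\end{split}
\end{equation}
in $(0,\infty)\times\R^d\times\R^d$, where $d\ge1$ and $\beta,\sigma,a,b\ge0$.
The potential $\Phi(x)$ is smooth and tends to $+\infty$ at infinity. Alignment
at a distance is modeled by the Cucker--Smale operator \cite{CS,HT}
\[
 L[f](x,v)=\int_{\R^{2d}}K_0(x,y)f(y,w)(w-v)\,dw\,dy ,
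\]
and local alignment by relaxation to the mean velocity
\[
 u=\frac j\rho,\qquad \rho=\int_{\R^d}f\,dv,\qquad j=\int_{\R^d}vf\,dv ,
\]
with $u=0$ where $\rho=0$. The difficulty lies in $u$, which is controlled only
in $L^2(\rho\,dx)$.

Global weak solutions were obtained by Karper, Mellet and Trivisa
\cite[Theorem~1.1]{KMT}. They start from Degond's theory of the linear equation,
add $L[f]$ by Schaefer's theorem, and add a twice regularized mean velocity by
Schauder's theorem. They then remove the two regularizations in turn, using the
averaging lemma of \cite{PS}. The later constructions known to us for this and
related equations also solve a regularized nonlinear problem first. This is done
by a fixed point or an iteration in \cite{CHY,ST,WLH}, and by a mean-field limit
in \cite{DR}. We also mention \cite{ChS} for a related diffusive model with data
of finite entropy, and \cite{Sh} for nonlocal alignment with rough kernels.

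Our contribution is to remove the regularized problem altogether. Below we fix
the notion of solution, state the results, and describe the idea of the proof.

\subsection{The kinetic flocking model}
Adding a constant, we assume $\Phi\ge0$. We write $z=(x,v)$ and
\[
 H(z)=\frac{|v|^2}2+\Phi(x),\qquad \E(f)=\int Hf,\qquad M=\int f_0 ,
\]
where $f_0$ is the initial datum. Unlabeled integrals are over $\R^{2d}$ with
respect to $z$, and $\|\cdot\|_p$ is the norm of $L^p(\R^{2d})$. The sets
$\{H\le R\}$ are compact. We divide the drift in \eqref{eq:main} into two parts.

\smallskip
{\bf Transport, confinement and friction:}
\[
 B(z)=\big(v,\,-\nabla\Phi(x)-b|v|^2v\big).
\]

{\bf Alignment and self-propulsion:}
\[
 F[f]=L[f]+\beta(u-v)+av .
\]
For a test function $\psi$, set
\[
 \G_f\psi=B\cdot\nabla_z\psi+F[f]\cdot\nabla_v\psi+\sigma\Delta_v\psi .
\]
A \emph{weak solution} of \eqref{eq:main} is a function $f\ge0$ such that
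$(1+H)f\in L^\infty(0,T;L^1(\R^{2d}))$ for all $T>0$ and
\begin{equation}\label{eq:weak}
 \int_0^\infty\!\!\int f\,(\psi_t+\G_f\psi)\,dz\,dt+\int f_0\,\psi(0,\cdot)=0
 \qquad\text{for all }\psi\in C_c^\infty([0,\infty)\times\R^{2d}).
\end{equation}
The product $fF[f]$ is integrable by Lemma \ref{lem:force} below.

\subsection{Main results}
\subsubsection{Existence}
Let $\Lambda=\beta+a+M\|K_0\|_\infty$. Let $\gamma=a$ if $K_0$ is symmetric and
nonnegative, and $\gamma=a+2M\|K_0\|_\infty$ otherwise.

\begin{theorem}\label{thm:main}
Let $K_0$ be bounded and measurable, let $\beta,\sigma,a,b\ge0$, and let
$f_0\ge0$ satisfy $(1+H)f_0\in L^1(\R^{2d})$. Then \eqref{eq:main} has a weak
solution $f$, continuous from $[0,\infty)$ into $L^1(\R^{2d})$ with its weak
topology, such that $f(0)=f_0$ and, for all $t\ge0$,
\begin{equation}\label{eq:energy}
 \int f(t)=M,\qquad \E(f(t))\le e^{2\gamma t}\big(\E(f_0)+\sigma dMt\big).
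\end{equation}
If $b=0$ and $f_0$ is bounded, then
\begin{equation}\label{eq:sup}
 \|f(t)\|_\infty\le e^{d\Lambda t}\|f_0\|_\infty .
\end{equation}
\end{theorem}

\subsubsection{Further regularity}
The next statement plays no role in the construction.

\begin{proposition}\label{prop:reg}
The solution constructed for Theorem \ref{thm:main} has the following properties.
\begin{enumerate}
\item[(i)] If $\sigma>0$, then $f\in C([0,\infty);L^1(\R^{2d}))$ for the norm
topology. The same is true if $\sigma=\beta=0$ and $K_0$ is Lipschitz.
\item[(ii)] If $f_0$ is bounded, then $\|f(t)-f_0\|_1\to0$ as $t\to0$. If also
$\sigma>0$, then $\nabla_vf\in L^1_{\rm loc}$ and
$(1+f)^{-1/2}\nabla_vf\in L^2((0,T)\times\R^{2d})$ for all $T$.
\end{enumerate}
\end{proposition}

For bounded data, the term $\sigma f\Delta_v\psi$ in \eqref{eq:weak} may therefore
be written as $-\sigma\nabla_vf\cdot\nabla_v\psi$. This is the weak formulation of
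\cite{KMT}, up to misprints in its confinement and friction terms.

\subsubsection{Comparison with the original statement}
Theorem 1.1 of \cite{KMT} assumes in addition that $f_0$ is bounded and $K_0$ is
symmetric. Its proof is written for $a=b=0$ and bounds the energy on finite time
intervals. Its statement also asserts that $f$ is bounded when $b>0$, and that the
energy is bounded on $(0,\infty)$ for all parameters. These two assertions are
false in general.

\begin{proposition}\label{prop:counter}
Let $K_0=0$, $\beta=a=0$ and $\Phi=|x|^2/2$, and let $f_0$ be the indicator
function of $\{|x|\le e^{-|v|}\}$.
\begin{enumerate}
\item[(i)] If $b=0$ and $\sigma>0$, every weak solution satisfies
$\E(f(t))=\E(f_0)+\sigma dMt$ for a.e.\ $t$.
\item[(ii)] If $b>0$ and $\sigma=0$, no weak solution belongs to
$L^\infty((0,T)\times\R^{2d})$, for any $T>0$.
\end{enumerate}
\end{proposition}

Note that \eqref{eq:energy} is uniform in time when $\sigma=a=0$ and $K_0$ is
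symmetric and nonnegative.

\begin{remark}
The statement in \cite{KMT} includes $f\in C(0,T;L^1)$. The solution there is a
weak-$\star$ limit, and its continuity in time is not discussed. We prove
continuity for the weak topology in all cases, and for the norm in the cases of
Proposition \ref{prop:reg}. We do \emph{not} prove norm continuity at positive
times when $\sigma=0$ and either $\beta>0$ or $K_0$ is not Lipschitz. Apart from
this reading of the continuity claim and the two false assertions, our results
contain the whole of \cite[Theorem~1.1]{KMT}.
\end{remark}

\subsubsection{Idea of the proof}
We use three observations.

First, $F[f]$ is affine in $v$ with bounded slope. Hence the map
$(x,v)\mapsto(x,v+hF[f])$ changes volumes by a factor $1+O(h)$, however large or
rough $u$ is. An explicit time step for the alignment thus needs no
regularization.

Second, we treat the transport by the \emph{implicit} Euler method, which is
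solved by a formula. In Fourier variables this replaces $\partial_t$ by a number
with nonnegative real part and leaves $iv\cdot\xi$ unchanged. The elementary $L^2$
proof of velocity averaging needs nothing more, so it applies to the scheme itself,
at all frequencies and uniformly in $h$.

Third, friction compresses volumes at a bounded rate on $\{H\le R\}$, and the mass
that leaves this set before time $T$ is $O(1/R)$. So the density is bounded up to
a small error in $L^1$. This step can be skipped when $b=0$ and $f_0$ is bounded.

Several ingredients are borrowed. The $L^2$ bound on $fu$, and the idea of passing
to the limit in $u\int f\varphi\,dv$ separately on and off the vacuum, come from
\cite{KMT}. The proof of Lemma \ref{lem:av} adapts the classical one
\cite{GLPS,DL}, with a damping parameter as in \cite{PS}. Time-discrete averaging
lemmas were developed for the Boltzmann and BGK equations in \cite{DM,BD,HMV}, and
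splitting is used to construct solutions of other kinetic equations in
\cite{CG,BCD}. The third observation is the usual stopping argument for a Markov
chain with a Lyapunov function.

\section{A priori estimates and velocity averages}

This section introduces the three operators that make up a time step, and proves
the averaging lemma. Throughout, $0<h\le1$ and $h\Lambda\le1/2$.

\subsection{A priori estimates}
We begin with the force.

\begin{lemma}\label{lem:force}
Let $f\ge0$ have mass $M$ and finite energy. Then $F[f]=c(x)-\lambda(x)v$, with
$c,\lambda$ measurable and $|\lambda|\le\Lambda$. Moreover,
\begin{equation}\label{eq:force}
 \int|F[f]|^2f\le8\Lambda^2\E(f),\qquad \int v\cdot F[f]\,f\le2\gamma\,\E(f).
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
 c=\beta u+\int_{\R^d}K_0(\cdot,y)j(y)\,dy,\qquad
 \lambda=\beta-a+\int_{\R^d}K_0(\cdot,y)\rho(y)\,dy .
\]
The Cauchy--Schwarz inequality gives $\rho|u|^2\le\int_{\R^d}|v|^2f\,dv$ and
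$(\int|v|f)^2\le M\int|v|^2f$. So both $c$ and $\lambda v$ have norm at most
$\Lambda(2\E(f))^{1/2}$ in $L^2(f\,dz)$, which proves the first bound. For the
second, $\int v\cdot(u-v)f=-\int|u-v|^2f\le0$ and
$\int v\cdot L[f]f\le2M\|K_0\|_\infty\int|v|^2f$. If $K_0$ is symmetric and
nonnegative, then in fact
\[
 \int v\cdot L[f]f=-\frac12\int_{\R^{4d}}K_0(x,y)|v-w|^2f(x,v)f(y,w)\le0 .
 \qedhere
\]
\end{proof}

The following operators are linear and preserve positivity and mass. We write
$Y_\#g$ for the push-forward of a density $g$ by a map $Y$, so that
$\int\psi\,Y_\#g=\int(\psi\circ Y)g$.

\subsubsection{Alignment and noise}
Fix a force $F=F[f]$ as in Lemma \ref{lem:force}. For $0\le s\le h$, let $A_s$ be
the push-forward by $(x,v)\mapsto(x,v+sF)$, and let $P_s$ be the heat semigroup in
$v$ (the identity if $\sigma=0$):
\[
 A_sg(x,v)=\frac1{(1-s\lambda(x))^d}\,
 g\Big(x,\frac{v-sc(x)}{1-s\lambda(x)}\Big),\qquad P_s=e^{\sigma s\Delta_v}.
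\]

\begin{lemma}\label{lem:kick}
On $L^p(\R^{2d})$, $1\le p\le\infty$, we have $\|P_s\|\le1$ and
$\|A_s\|\le(1-h\Lambda)^{-d}$. If $0\le g\le f$, then
\begin{align}
 \E(P_hA_hg)&=\E(g)+h\int\Big(v\cdot F+\frac h2|F|^2+\sigma d\Big)g,
 \label{eq:kickE}\\
 \frac{P_hA_hg-g}h&=\frac1h\int_0^h
 \big(-\Div_vA_s(Fg)+\sigma\Delta_vP_sA_hg\big)\,ds
 \quad\text{in }\mathcal D'(\R^{2d}).\label{eq:kick}
\end{align}
\end{lemma}

\begin{proof}
The bound on $A_s$ follows by an affine change of the variable $v$ at fixed $x$.
The operator $P_s$ is convolution with a centered Gaussian of covariance
$2\sigma sI$. This gives its bound and, on expanding $|v+hF|^2$, the identity
\eqref{eq:kickE}. Finally, write $P_hA_hg-g=(A_hg-g)+(P_h-I)A_hg$. Then
\eqref{eq:kick} follows from the heat equation and from
\[
 \int\psi\,(A_hg-g)=\int_0^h\!\!\int gF\cdot(\nabla_v\psi)(x,v+sF)\,dz\,ds .
 \qedhere
\]
\end{proof}

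\subsubsection{Transport}
Let $Z_t=(X_t,V_t)$ be the flow of the smooth field $B$. Since
$B\cdot\nabla H=-b|v|^4$, the function $H$ does not increase along the flow, which
therefore exists for all $t\ge0$. Each $Z_t$ is a diffeomorphism onto its image.
By Liouville's formula, its Jacobian is
\begin{equation}\label{eq:jac}
 J_t(z)=\exp\Big(-(d+2)b\int_0^t|V_s(z)|^2ds\Big)\ge e^{-\omega tH(z)},
 \qquad\omega=2(d+2)b .
\end{equation}
We define
\[
 S_hg=\int_0^\infty e^{-s}\,(Z_{hs})_\#g\,ds .
\]

\begin{lemma}\label{lem:S}
For $0\le g\in L^1(\R^{2d})$ we have $\E(S_hg)\le\E(g)$ and
\begin{equation}\label{eq:res}
 S_hg+h\Div_z(B\,S_hg)=g\quad\text{in }\mathcal D'(\R^{2d}).
\end{equation}
If $b=0$, then $\|S_hg\|_\infty\le\|g\|_\infty$. For any $b\ge0$, if $g=0$ on
$\{H>R\}$ and $\omega Rh<1$, then
$\|S_hg\|_\infty\le(1-\omega Rh)^{-1}\|g\|_\infty$.
\end{lemma}

\begin{proof}
The energy bound holds because $H\circ Z_t\le H$. For $\psi\in C_c^\infty(\R^{2d})$,
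\[
 \int_0^\infty e^{-s}(\psi-hB\cdot\nabla\psi)(Z_{hs}(z))\,ds
 =-\int_0^\infty\frac d{ds}\big[e^{-s}\psi(Z_{hs}(z))\big]ds=\psi(z).
\]
Integrating against $g$ gives \eqref{eq:res}. The density $(Z_t)_\#g$ equals
$(g/J_t)\circ Z_t^{-1}$ on the image of $Z_t$ and vanishes elsewhere, so the last
two bounds follow from \eqref{eq:jac}.
\end{proof}

\subsection{Velocity averaging in discrete time}
Let $D_hw(t)=(w(t)-w(t-h))/h$.

\begin{lemma}\label{lem:av}
Let $w\in L^2(\R\times\R^{2d})$ vanish for $|v|>r$, and suppose that
\[
 Q:=D_hw+v\cdot\nabla_xw\in L^2(\R_t\times\R^d_x;H^{-2}(\R^d_v)).
\]
Then, with $C$ depending only on $r$ and $d$,
\[
 \Big\|\int_{\R^d}w\,dv\Big\|_{L^2(\R;H^{1/6}(\R^d))}
 \le C\big(\|w\|_{L^2}+\|Q\|_{L^2_{t,x}H^{-2}_v}\big).
\]
\end{lemma}

\begin{proof}
The Fourier transform in $(t,x)$, with dual variables $(\tau,\xi)$, gives
\[
 (p+iv\cdot\xi)\hat w=\hat Q,\qquad p=\frac{1-e^{-ih\tau}}h,\qquad
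 \operatorname{Re}p\ge0 .
\]
Fix $(\tau,\xi)$ with $|\xi|\ge1$. Put $\mu=|\xi|^{2/3}$ and
$m(v)=(\mu+p+iv\cdot\xi)^{-1}$. If $\chi\in C_c^\infty(\R^d)$ equals $1$ for
$|v|\le r$, then $\hat w=\chi m\,(\mu\hat w+\hat Q)$. Integrating first in the
direction of $\xi$, we find
\[
 \int_{\operatorname{supp}\chi}|m|^2dv
 \le C\int_\R\frac{ds}{\mu^2+(\operatorname{Im}p+s|\xi|)^2}
 =\frac{C\pi}{\mu|\xi|}=C\pi|\xi|^{-5/3}.
\]
Since $|m|\le1/\mu$, the derivatives of $m$ of order at most two are bounded by
$2(|\xi|/\mu)^2|m|=2\mu|m|$. Therefore
$\mu\|\chi m\|_{L^2}+\|\chi m\|_{H^2}\le C\mu|\xi|^{-5/6}=C|\xi|^{-1/6}$, and
\[
 \Big|\int_{\R^d}\hat w\,dv\Big|
 \le C|\xi|^{-1/6}\big(\|\hat w\|_{L^2_v}+\|\hat Q\|_{H^{-2}_v}\big).
\]
For $|\xi|\le1$ the left side is at most $C\|\hat w\|_{L^2_v}$. Plancherel's theorem
completes the proof.
\end{proof}

\section{Approximate solutions}

The approximate solutions are defined by
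\begin{equation}\label{eq:scheme}
 f^0=f_0,\qquad f^{k+1}=S_hP_hA_h^kf^k ,
\end{equation}
where $A^k_s$ is the operator $A_s$ for the force $F^k=F[f^k]$. We set $f_h(t)=f^k$
for $kh\le t<(k+1)h$.

From now on $T>0$ is arbitrary. Constants may depend on $T$, on the data and on a
fixed test function, but never on $h$. They depend on $R$ only where indicated.

\begin{proposition}\label{prop:app}
The functions $f_h(t)$ are well defined, nonnegative and of mass $M$. For
$0\le t\le T$ the following hold.
\begin{enumerate}
\item[(i)] $\E(f_h(t))\le e^{(2\gamma+4\Lambda^2h)t}(\E(f_0)+\sigma dMt)$. If $b=0$,
then also $\|f_h(t)\|_\infty\le(1-h\Lambda)^{-dt/h}\|f_0\|_\infty$.
\item[(ii)] For $\psi\in C_c^\infty(\R^{2d})$ we have
$|\int f_h\G_{f_h}\psi|\le C$ and, uniformly in $t$,
\begin{equation}\label{eq:cons}
 \int f_h(t)\psi=\int f_0\psi+\int_0^t\!\!\int f_h\,\G_{f_h}\psi\,dz\,ds+O(h).
\end{equation}
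\item[(iii)] For $R\ge1$ and $\omega Rh\le1/2$ there is a function $g_h$, depending
on $R$, such that
\begin{equation}\label{eq:g}
 0\le g_h(t)\le C_R,\qquad\|f_h(t)-g_h(t)\|_1\le\eps_R ,
\end{equation}
where $\eps_R\to0$ as $R\to\infty$. For each
$\varphi\in C_c^\infty((0,T)\times\{H<R\})$, the average
$\int_{\R^d}\varphi g_h\,dv$ stays bounded in $L^2(0,T;H^{1/6}(\R^d))$ as $h\to0$.
\end{enumerate}
\end{proposition}

\subsection{The scheme is stable (Proof of (i))}
Suppose $f^k\ge0$ has mass $M$ and finite energy. Then $f^{k+1}$ is defined, is
nonnegative and has mass $M$. By \eqref{eq:force}, \eqref{eq:kickE} and
Lemma \ref{lem:S},
\[
 \E(f^{k+1})\le\E(P_hA_h^kf^k)\le(1+2\gamma h+4\Lambda^2h^2)\,\E(f^k)+\sigma dMh .
\]
If $b=0$, Lemmas \ref{lem:kick} and \ref{lem:S} give
$\|f^{k+1}\|_\infty\le(1-h\Lambda)^{-d}\|f^k\|_\infty$. Induction proves (i). In
particular,
\begin{equation}\label{eq:F2}
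 \int\big(1+H+|F^k|^2\big)f^k\le C\qquad\text{for }kh\le T .
\end{equation}

\subsection{The scheme is consistent (Proof of (ii))}
The bound on $\int f_h\G_{f_h}\psi$ follows from \eqref{eq:F2}. For $0\le s\le h$,
\begin{align*}
 |(\nabla_v\psi)(x,v+sF^k)-\nabla_v\psi(x,v)|&\le Ch|F^k|,\\
 |(P_s\Delta_v\psi)(x,v+hF^k)-\Delta_v\psi(x,v)|&\le Ch(1+|F^k|).
\end{align*}
We test \eqref{eq:res} and \eqref{eq:kick} against $\psi$ and use \eqref{eq:F2} to get
\[
 \int(f^{k+1}-f^k)\psi=h\int f^{k+1}B\cdot\nabla_z\psi
 +h\int f^k\big(F^k\cdot\nabla_v\psi+\sigma\Delta_v\psi\big)+O(h^2).
\]
Now sum over $k<\lfloor t/h\rfloor$. Shifting the index in the first term and adding
the last incomplete time interval each cost $O(h)$. This proves \eqref{eq:cons}.

\subsection{The averages are regular (Proof of (iii))}

1. If $b=0$ and $f_0$ is bounded, one may take $g^k=f^k$ and go directly to step 2.
In general, we keep the forces $F^k$ and discard the mass that leaves $\{H\le R\}$:
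\[
 g^0=\min(f_0,R),\qquad g^{k+1}=S_h\big(\one_{\{H\le R\}}P_hA_h^kg^k\big).
\]
Let $g_h(t)=g^k$ for $kh\le t<(k+1)h$. By positivity, $0\le g^k\le f^k$. By
Lemmas \ref{lem:kick} and \ref{lem:S},
\[
 \|g^k\|_\infty\le R\,(1-h\Lambda)^{-dk}(1-\omega Rh)^{-k}\le C_R
 \qquad\text{for }kh\le T .
\]
The mass $\ell_k$ discarded at step $k$ carries energy at least $R\ell_k$. Hence
\eqref{eq:kickE}, \eqref{eq:F2} and $g^k\le f^k$ give
\[
 \E(g^{k+1})+R\ell_k\le\E(P_hA_h^kg^k)\le\E(g^k)+Ch .
\]
Summing, we obtain $\sum_{kh\le T}\ell_k\le C/R$. So \eqref{eq:g} holds with
$\eps_R=\int(f_0-R)_++C/R$.

\smallskip
2. By \eqref{eq:res} and \eqref{eq:kick}, in the open set $\{H<R\}$ we have
\[
 \frac{g^{k+1}-g^k}h+v\cdot\nabla_xg^{k+1}=\Div_vG_1^k+\Delta_vG_2^k ,
\]
where
\[
 G_1^k=(\nabla\Phi+b|v|^2v)g^{k+1}-\frac1h\int_0^hA_s^k(F^kg^k)\,ds,\qquad
 G_2^k=\frac\sigma h\int_0^hP_sA_h^kg^k\,ds .
\]
Both are bounded by $C_R$ in $L^2(\{H<R\})$. This follows from Lemma \ref{lem:kick},
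since $\|g^k\|_2^2\le C_RM$ and
\[
 \|F^kg^k\|_2^2\le\|g^k\|_\infty\int|F^k|^2f^k\le C_R .
\]
Take $h$ so small that $\varphi$ is supported in $h<t<T-h$. Then
\[
 (D_h+v\cdot\nabla_x)(\varphi g_h)=\varphi\,(D_h+v\cdot\nabla_x)g_h
 +g_h(\cdot-h)\,D_h\varphi+g_h\,v\cdot\nabla_x\varphi
\]
is bounded in $L^2_{t,x}H^{-2}_v$ uniformly in $h$. Lemma \ref{lem:av} with
$w=\varphi g_h$ completes the proof of Proposition \ref{prop:app}. \qed

\section{Existence of solutions (Proof of Theorem \ref{thm:main})}

We first extract a weak limit of $f_h$, and then identify the nonlinear terms.

\subsection{Limit as $h\to0$}

\begin{lemma}\label{lem:weak}
Along a sequence $h\to0$, we have $f_h(t)\rightharpoonup f(t)$ weakly in
$L^1(\R^{2d})$ for every $t\ge0$. The limit is nonnegative, weakly continuous in $t$,
and satisfies $f(0)=f_0$ and \eqref{eq:energy}. If $b=0$ and $f_0$ is bounded, it
satisfies \eqref{eq:sup}.
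\end{lemma}

\begin{proof}
Let $s,t\le T$ and $\omega Rh\le1/2$. For measurable $\Omega\subset\R^{2d}$ and
$\psi\in C_c^\infty(\R^{2d})$, Proposition \ref{prop:app} gives
\begin{equation}\label{eq:three}
\begin{gathered}
 \int_{\{H>R\}}f_h(t)\le\frac CR,\qquad\int_\Omega f_h(t)\le C_R|\Omega|+\eps_R,\\
 \Big|\int(f_h(t)-f_h(s))\psi\Big|\le C(|t-s|+h).
\end{gathered}
\end{equation}
Start with any sequence $h\to0$. By the first two bounds and the Dunford--Pettis
theorem, $(f_h(t))_h$ is relatively weakly compact in $L^1$ for each $t$. Extract a
subsequence that converges at all rational times. By the third bound it converges at
all times. The limit satisfies \eqref{eq:three} with $h=0$. Thus
$\{f(t):t\le T\}$ is relatively weakly compact and $f$ is continuous into
$\mathcal D'$, so $f$ is weakly continuous into $L^1$. The remaining claims follow
from Proposition \ref{prop:app}(i) by lower semicontinuity.
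\end{proof}

As $L^1$ is separable, $f$ has a jointly measurable representative. We work along
the sequence just obtained. The next lemma is proved at the end of the section.

\begin{lemma}\label{lem:strong}
If $\phi\in C^\infty(\R^{2d})$ and $|\phi|\le C(1+|v|)$, then
\[
 \int_{\R^d}\phi f_h\,dv\longrightarrow\int_{\R^d}\phi f\,dv
 \quad\text{strongly in }L^1((0,T)\times\R^d).
\]
\end{lemma}

\subsection{The alignment terms (and end of the proof)}
Fix $\psi\in C_c^\infty(\R^{2d})$. The terms of \eqref{eq:cons} that are linear in
$f_h$ converge by Lemma \ref{lem:weak} and dominated convergence.

Let $\rho_h,j_h,u_h$ be the density, momentum and mean velocity of $f_h$, and put
\[
 q_h=\int_{\R^d}f_h\nabla_v\psi\,dv,\qquad q=\int_{\R^d}f\nabla_v\psi\,dv .
\]
By Lemma \ref{lem:strong}, $(\rho_h,j_h,q_h)\to(\rho,j,q)$ in $L^1((0,T)\times\R^d)$,
and almost everywhere along a subsequence. Since
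\[
 |L[f_h]-L[f]|\le\|K_0\|_\infty
 \big(\|j_h-j\|_{L^1_x}+|v|\,\|\rho_h-\rho\|_{L^1_x}\big)
\]
and $L[f]\cdot\nabla_v\psi$ is bounded, the Cucker--Smale term converges.

There remains the term $\beta\int_0^t\int_{\R^d}u_h\cdot q_h\,dx\,ds$. From
$|q_h|\le C\rho_h$ we get
\begin{equation}\label{eq:dom}
 |u_h\cdot q_h|\le C|j_h| .
\end{equation}
On $\{\rho>0\}$ we have $u_h\cdot q_h\to u\cdot q$ a.e. On $\{\rho=0\}$ we have $j=0$,
so \eqref{eq:dom} gives $u_h\cdot q_h\to0=u\cdot q$ a.e. The right side of
\eqref{eq:dom} converges in $L^1$. By Vitali's theorem, $u_h\cdot q_h\to u\cdot q$ in
$L^1$.

We conclude that
\[
 \int f(t)\psi=\int f_0\psi+\int_0^t\!\!\int f\,\G_f\psi\,dz\,ds
 \qquad\text{for all }t\ge0 .
\]
This gives \eqref{eq:weak} for test functions $\theta(t)\psi(z)$, and by density of
their linear span for all test functions. Theorem \ref{thm:main} follows. \qed

\begin{proof}[Proof of Lemma \ref{lem:strong}]
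Multiply $\phi$ by a cutoff equal to $1$ on $[1/r,T-1/r]\times\{H\le r\}$. By the
energy bound, this changes the averages by at most $Cr^{-1/2}$ in $L^1$. So it is
enough to treat
\[
 n_h=\int_{\R^d}\varphi f_h\,dv,\qquad n=\int_{\R^d}\varphi f\,dv,\qquad
 \varphi\in C_c^\infty((0,T)\times\R^{2d}).
\]
Let $\kappa_\delta$, $0<\delta\le1$, be a standard mollifier in $x$. All the functions
below are supported in one compact set. For fixed $\delta$, Lemma \ref{lem:weak} shows
that $\kappa_\delta*n_h\to\kappa_\delta*n$ pointwise and boundedly, hence in $L^1$.

Take $R\ge1$ such that $H<R$ on the support of $\varphi$. Writing
$f_h=g_h+(f_h-g_h)$, we obtain from Proposition \ref{prop:app}(iii), for small $h$,
\[
 \|n_h-\kappa_\delta*n_h\|_{L^1}\le C_R\,\delta^{1/6}+C\eps_R .
\]
Consequently,
\[
 \limsup_{h\to0}\|n_h-n\|_{L^1}
 \le C_R\,\delta^{1/6}+C\eps_R+\|n-\kappa_\delta*n\|_{L^1}.
\]
Let $\delta\to0$, and then $R\to\infty$.
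\end{proof}

\section{Further regularity (Proof of Proposition \ref{prop:reg})}

Both parts use classical tools: Duhamel's formula for (i), and an entropy estimate
for (ii).

\subsection{Continuity in norm}
By the energy bound, it suffices to show that $w=\zeta f$ is continuous into $L^1$ for
each $\zeta\in C_c^\infty(\R^{2d})$. We have
\[
 w_t+v\cdot\nabla_xw-\sigma\Delta_vw=G_0+\Div_vG_1 ,
\]
where $G_0=f\G_f\zeta$ and
$G_1=-\zeta f(F[f]-\nabla\Phi-b|v|^2v)-2\sigma f\nabla_v\zeta$. By
Lemma \ref{lem:force}, both belong to $L^\infty(0,T;L^1)$. We extend them by zero for
$t\notin(0,T)$.

Let $\sigma>0$. The left side is solved by Kolmogorov's semigroup \cite{K},
\[
 U_tg=\Gamma_t*[g(x-tv,v)],\qquad
 \Gamma_t(x,v)=t^{-2d}\,\Gamma_1(t^{-3/2}x,t^{-1/2}v),
\]
where $\Gamma_1$ is the centered Gaussian density on $\R^{2d}$ with covariance
$\sigma\left(\begin{smallmatrix}2/3&1\\1&2\end{smallmatrix}\right)\otimes I_d$. It is a
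strongly continuous contraction semigroup on $L^1$. Since
$(\Div_vG)(x-tv,v)=(\nabla_v+t\nabla_x)\cdot[G(x-tv,v)]$, scaling gives
\[
 \|U_t\Div_vG\|_1\le\|(\nabla_v+t\nabla_x)\Gamma_t\|_1\|G\|_1=Ct^{-1/2}\|G\|_1 .
\]
We test the equation for $w$ on $(0,t)$ against the smooth function
$s\mapsto U_{t-s}^*\psi$, with $\psi\in C_c^\infty(\R^{2d})$. This is allowed because
$w$ is weakly continuous and $w,G_0,G_1$ have compact support in $z$. For every $t\le T$
we get
\[
 w(t)=U_t(\zeta f_0)+\int_0^TU_s\big(G_0+\Div_vG_1\big)(t-s)\,ds .
\]
The integral is continuous in $t$ by H\"older's inequality, because
$s^{-1/2}\in L^{3/2}(0,T)$ and translations are continuous in $L^3(\R;L^1)$.

Now let $\sigma=\beta=0$ and let $K_0$ be Lipschitz. Near the support of $\zeta$, the
field $B+(0,F[f])$ agrees with a field $W$ that is bounded and Lipschitz in $z$,
uniformly for $t\le T$. Then $w_t+\Div_z(Ww)=G_0$. If $Y_{t,s}$ is the bi-Lipschitz flow
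of $W$, the method of characteristics gives
\[
 w(t)=(Y_{t,0})_\#(\zeta f_0)+\int_0^t(Y_{t,s})_\#G_0(s)\,ds ,
\]
which is again continuous into $L^1$. This proves (i).

\subsection{An entropy estimate}
Let $\eta(r)=r\log(1+r)$ and $N(g)=\int\eta(g)$. Then $\eta''(r)\ge1/(1+r)$, and
$N(f_0)<\infty$ since $f_0$ is bounded. Pushing $g$ forward by an injective map with
Jacobian $J\ge e^{-\alpha}$, where $\alpha=\alpha(z)\ge0$, turns $N(g)$ into
$\int g\log(1+g/J)\le N(g)+\int\alpha g$. Together with \eqref{eq:jac} and the convexity
of $N$, this gives
\[
 N(A_h^kf^k)\le N(f^k)+Ch,\qquad N(S_hg)\le N(g)+\omega h\,\E(g).
\]
For the heat flow we have
\[
 N(P_hg)+\sigma\int_0^h\!\!\int\frac{|\nabla_vP_sg|^2}{1+P_sg}\,dz\,ds\le N(g),
\]
where the integral term is absent if $\sigma=0$. Put $\tilde f_h(kh+s)=P_sA_h^kf^k$ for
$0\le s<h$. Summing over the time steps, we find, for $t\le T$,
\begin{equation}\label{eq:ent}
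 N(f_h(t))\le N(f_0)+Ct,\qquad
 \sigma\int_0^T\!\!\int\frac{|\nabla_v\tilde f_h|^2}{1+\tilde f_h}\,dz\,dt\le C .
\end{equation}

The first bound passes to $f$ by convexity. Taylor's formula and weak continuity then
yield
\[
 \frac12\int\frac{|f(t)-f_0|^2}{1+f(t)+f_0}
 \le Ct-\int\eta'(f_0)(f(t)-f_0)\longrightarrow0\quad\text{as }t\to0 .
\]
Hence $f(t)\to f_0$ in $L^1_{\rm loc}$ by the Cauchy--Schwarz inequality, and in $L^1$
by the energy bound.

Let $\sigma>0$. By \eqref{eq:F2}, $\int(\tilde f_h-f_h)\psi=O(h)$ for test functions
$\psi$, so $\tilde f_h\to f$ in distributions. For every vector field
$\Psi\in C_c^\infty((0,T)\times\R^{2d};\R^d)$, the second bound in \eqref{eq:ent} and the
Cauchy--Schwarz inequality give, in the limit,
\[
 \Big|\int_0^T\!\!\int f\Div_v\Psi\,dz\,dt\Big|^2
 \le\frac C\sigma\int_0^T\!\!\int(1+f)|\Psi|^2\,dz\,dt .
\]
The Riesz representation theorem in $L^2((1+f)\,dz\,dt)$ completes the proof of (ii).
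\qed

\section{Two counterexamples (Proof of Proposition \ref{prop:counter})}

Here $F[f]=0$ and $H=|z|^2/2$. The datum $f_0$ is bounded, with positive finite mass and
finite energy.

\subsection{Noise increases the energy}
Let $b=0$, so that $B\cdot\nabla H=0$. Choose $\chi\in C_c^\infty(\R)$ equal to $1$ near
$0$, and test the equation against $\chi(H/r)$ and $H\chi(H/r)$. The transport terms
vanish. The Laplacians in $v$ of these functions are bounded uniformly for $r\ge1$, and
tend pointwise to $0$ and $d$ as $r\to\infty$. The first test function thus gives
conservation of mass, and the second gives (i).

\subsection{Friction destroys boundedness}
Let $\sigma=0$ and $b>0$. The map $(t,z)\mapsto(t,Z_t(z))$ is a diffeomorphism of
$[0,\infty)\times\R^{2d}$ onto a relatively open subset. For any test function $\theta$,
we may therefore use in \eqref{eq:weak} the function defined by
$\psi(t,Z_t(z))=\theta(t,z)$ and extended by zero. This shows that every weak solution
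satisfies
\begin{equation}\label{eq:char}
 f(t,Z_t(z))\,J_t(z)=f_0(z)\qquad\text{for a.e. }(t,z).
\end{equation}
Fix $t_0=T/2$ and $|x|\le1$, and put $I=\int_0^{t_0}|V_s|^2ds$. We have
\[
 \frac d{ds}|Z_s|^2=-2b|V_s|^4\ge-2b|V_s|^2|Z_s|^2 .
\]
For $s\le t_0$ it follows that $|Z_s|^2\ge|v|^2e^{-2bI}$, while
$|X_s|\le1+\sqrt{t_0I}$. Integrating $|V_s|^2=|Z_s|^2-|X_s|^2$ gives
\[
 I\ge t_0\Big(|v|^2e^{-2bI}-\big(1+\sqrt{t_0I}\big)^2\Big).
\]
Hence $I\to\infty$ as $|v|\to\infty$, uniformly for $|x|\le1$. By \eqref{eq:jac},
$J_t\le e^{-(d+2)bI}$ for all $t\ge t_0$. For every $r$, the set $\{f_0=1,\ |v|>r\}$ has
positive measure and lies in $\{|x|\le1\}$. So \eqref{eq:char} shows that $f$ is not
essentially bounded on $(T/2,T)\times\R^{2d}$. \qed

\end{document}
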